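\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{pt}[theorem]{}
\numberwithin{equation}{theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{On the base of a log terminal conic bundle}
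\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a conic bundle over $\CC^2/G$ whose total space is a threefold with
log discrepancies at least $\eps$. We show that some quotient
$(\PP^1\times\CC^2)/G$ also has log discrepancies at least $\eps$, provided
that $\eps\ge2/3$, or $G$ is noncyclic, or $|G|\ge16/\eps^4$, or there is a
rational section. For each $\eps$ this determines the bases of $\eps$-log
canonical conic bundles up to finitely many singularities. For $\eps\ge2/3$
it determines them completely.
\end{abstract}

\section*{Introduction.}

We ask which surface singularities can lie under a conic bundle whose total
space has prescribed log discrepancies. The question is local on the base, and
the ground field is $\CC$.

\begin{definition}
Let $f:X\to S$ be a projective morphism with connected fibers from a normal
threefold onto a normal surface, with general fiber $\PP^1$, and let $o\in S$.
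We call $f:(X,B)\to(S,o)$ a \emph{log conic bundle} if $B$ is an effective
$\QQ$-divisor, $(X,B)$ is klt and $K_X+B\sim_\QQ0$ over $S$. By $\mld(X,B/o)$
we denote the least log discrepancy of a divisor with center in $f^{-1}(o)$.
\end{definition}

Two-dimensional fibers are allowed. If $X$ is klt and $-K_X$ is $f$-ample, we
speak of a \emph{conic bundle}. It becomes a log conic bundle with
$\mld(X,B/o)=\mld(X/o)$ for a general $B\sim_\QQ-K_X$. The base of a log conic
bundle is log terminal \cite{Fu}. Thus $(S,o)\simeq\CC^2/G$, where
$G\subset GL_2(\CC)$ is finite and acts freely outside the origin.

For terminal $X$ with one-dimensional fibers, Prokhorov \cite[(4.2)]{P} showed
under the general elephant conjecture that $(S,o)$ is of type $A_{n-1}$, and
that $f$ is a quotient of a nonsingular conic bundle unless $n=1,2,4$. Mori
and Prokhorov \cite{MP1}, \cite{MP2} then classified such germs over a singular
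base unconditionally. For worse singularities, the results in the literature
are lower bounds for $\mld(S,o)$; see \cite{AB}, \cite{Bi}. Han, Jiang and Luo
\cite{HJL} proved $\mld(S,o)\ge1/2$ for canonical $X$. Chen \cite{Ch} found
the optimal bound for $\eps$-log canonical pairs; it is at least $\eps^2/2$.
Such bounds cannot decide which points $(S,o)$ occur, because the answer is
not monotone in $\mld(S,o)$ (Example \ref{sixseven}).

A character $\chi:G\to\QQ/\ZZ$ defines an action of $G$ on $\PP^1$ by
rotations, and hence a conic bundle $X_\chi=(\PP^1\times\CC^2)/G$ over
$\CC^2/G$. We compare an arbitrary log conic bundle with these.

\begin{main}
Let $f:(X,B)\to(S,o)\simeq\CC^2/G$ be a log conic bundle and let
$0<\eps\le\mld(X,B/o)$. Assume at least one of the following:
\begin{itemize}
\item[\rm(a)] $\eps\ge2/3$;
\item[\rm(b)] $G$ is not cyclic;
\item[\rm(c)] $|G|\ge16/\eps^4$;
\item[\rm(d)] $f$ has a rational section.
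\end{itemize}
Then $\mld(X_\chi/o)\ge\eps$ for some character $\chi$ of $G$.
\end{main}

Write $\|x\|$ for the distance from $x$ to $\ZZ$. If $g$ has eigenvalues
$e^{2\pi ir_1},e^{2\pi ir_2}$ with $0<r_1,r_2<1$, put $\age g=r_1+r_2$.

\begin{maincor}
Fix $0<\eps\le1$. The point $\CC^2/G$ is the base of an $\eps$-log canonical
conic bundle if and only if $G$ has a character $\chi$ with
$$
\age g+\|\chi(g)\|\ge\eps\qquad\text{for all }g\ne1,
$$
with at most finitely many exceptions $G$. There are no exceptions if
$\eps\ge2/3$.
\end{maincor}

The new range is $\eps\le1$; for $\eps>1$ we deduce the theorem from
\cite{MP1}. We do not assert that $X$ itself is a quotient of a nonsingular
conic bundle. We have not been able to remove the assumptions (a)--(d), and
we know no counterexample without them. The one configuration left open is
isolated in \ref{rest}.

Section \ref{prelim} expresses log discrepancies through a binary form on the
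generic fiber. The quotients $X_\chi$ are treated in Section \ref{quot}.
Section \ref{toric} contains the main step: we show that the ramification of
the generic fiber forces a definite loss in log discrepancies. The theorem is
proved in Section \ref{proof}. Section \ref{higher} gives the converse of the
theorem of \cite{HJL} in every dimension.

Several tools are borrowed. Lemma \ref{basic} is a form of the estimate behind
\cite{HJL} and \cite{Ch}. Semistable reduction is treated on the Berkovich
tree as in \cite{Ru}. Construction \ref{E} is a variant of the quaternion
orders used in \cite{Sa}, and the argument in \ref{fork} is modeled on
Langton's \cite{La}.

\section{Preliminary results}\label{prelim}

\begin{pt}
We fix a log conic bundle and $0<\eps\le\min\{1,\mld(X,B/o)\}$. Replace $S$ by
the spectrum of its complete local ring at $o$. Let $K$ be its function field
and let $Q$ be the generic fiber, a conic over $K$. For a sufficiently
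divisible $m$, the divisor $mB$ is cut out by a section of $-mK_{X/S}$. It
restricts to
$$
F\in H^0(Q,T_Q^{\otimes m}).
$$
In a coordinate $y$ on $Q$, defined over an extension of $K$, we write
$F=\bigl(\sum_{|j|\le m}F_jy^j\bigr)(y\partial_y)^m$. This is a binary form of
degree $2m$, and its roots have multiplicity less than $m$.

A \emph{valuation} of $K$ will mean a positive integer multiple of the order
along a curve on $S$ or along an exceptional curve over $S$. Its log
discrepancy on $S$ is denoted by $A(v)$, with $A(kv)=kA(v)$.
\end{pt}

\begin{pt}\label{tree}
Let $K_v$ be the completion at $v$. A coordinate $y$ on $Q$ over $\bar K_v$
defines a Gauss valuation, which we call \emph{the point of $y$ over $v$}.
These points correspond to closed discs in $\PP^1(\bar K_v)$. They form a
tree in which the points of $y$ and $y/g$ are at distance $|v(g)|$. At the
point $p$ of $y$ put
$$
\ord_pF=\min_jv(F_j),\qquad \nu(p)=\tfrac1m\ord_pF .
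$$
The order of a vector field is defined in the same way. Log discrepancies of
valuations are unchanged by crepant finite base change. Computing on the
product with $\PP^1_y$, we find that
\begin{equation}\label{ld}
\text{the log discrepancy of $p$ with respect to $(X,B)$ is } A(v)-\nu(p).
\end{equation}

The directions at $p$ are the points of the reduction of $\PP^1_y$. The slope
of $\nu$ in a direction is $\mu-1$, where $m\mu$ is the multiplicity of that
point as a root of the reduction of $F$. Hence $\nu$ is concave and
$1$-Lipschitz. It attains its maximum $c(v)$ exactly where the reduction is
semistable, that is, has no root of multiplicity greater than $m$. This locus
is a point or a segment; let $p_v$ be its midpoint. By the Hilbert--Mumford
criterion
\begin{equation}\label{inv}
c(v)=\min_I\frac{v(I(F))}{m\deg I},
\end{equation}
where $I$ runs over homogeneous generators of the invariants of binary forms
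of degree $2m$. Here $I(F)\in K$. We put
$$
a(v)=A(v)-c(v)>0.
$$

Let $K'$ be the maximal unramified extension of $K_v$ with a root $\pi$ of a
uniformizer adjoined, so that $v(\pi)=1$. The conic splits over $K'$. Points
of coordinates defined over $K'$ are called \emph{integer}. A point $p$ is
\emph{fixed} if it is invariant under the Galois group of $K_v$; for example
$p_v$ is fixed. An invariant disc has an invariant center, obtained by
averaging. So a fixed point $p$ is the point of $Y\pi^{-\theta(p)}$, with $Y$
defined over $K'$ and $\theta(p)\in\QQ$. Its distance to the integer points is
$\|\theta(p)\|$. We call $v$ \emph{rigid} if $2\theta(p_v)\notin\ZZ$.
\end{pt}

\begin{lemma}\label{basic}
Let $v$ be centered at $o$ and let $p$ be a fixed point over $v$. Then
$$
k\bigl(A(v)-\nu(p)\bigr)+\|k\theta(p)\|\ge\eps\qquad\text{for all }k\ge1 .
$$
Consequently $a(v)\ge\max\{\eps-\frac12,\ \frac{3\eps-1}4,\ \frac{\eps^2}2\}$,
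and $v$ is rigid if $a(v)<\eps/2$.
\end{lemma}

\begin{proof}
An integer point over $kv$ gives a $\ZZ$-valued divisorial valuation of $X$
centered in $f^{-1}(o)$. Its log discrepancy is at least $\eps$. Apply
\eqref{ld} to the integer point nearest to $p$ and use the Lipschitz property.

Now take $p=p_v$ and $0\le\theta\le1/2$. The cases $k=1,2$ give
$a+\theta\ge\eps$ and $2a+1-2\theta\ge2a+\|2\theta\|\ge\eps$. This yields the
first two bounds and the last assertion. The convex set
$\{a|k|+|k\theta-l|<\eps\}$ in the $(k,l)$-plane has area $2\eps^2/a$ and
contains no nonzero lattice point. Minkowski's theorem gives $a\ge\eps^2/2$.
\end{proof}

\begin{pt}\label{marks}
Let $\Gamma\subset S$ be a curve. Take the minimal resolution of $X$ over the
strict henselization of $\OO_{S,\Gamma}$. Its crepant boundary is effective.
It has a section, so its special fiber has a component of multiplicity one.
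This component is an integer point with $\nu\ge0$. In particular $I(F)$ is
regular on $S$ for all $I$, so $c\ge0$ and $a\le A$.

The integer points over $\Gamma$ with $\nu\ge0$ are the vertices of a bounded
Galois invariant tree. Its center is a vertex or an edge. If it is an edge
whose ends are exchanged by the Galois group, we call $\Gamma$
\emph{ramified} and \emph{mark} both ends. Otherwise we mark one fixed vertex.
For almost all $\Gamma$ the tree is a single vertex, given by the smooth fiber
of $X$. If $Q$ has a point over $K_\Gamma$, the Galois group fixes a vertex
and cannot reverse an edge, so $\Gamma$ is unramified.
\end{pt}

\begin{pt}\label{charts}
A \emph{chart} is a point $t$ on a normal modification of $S$ together with a
toric structure on its complete local ring. We require that the exceptional
curves through $t$ belong to the toric boundary, and that nonexceptional
boundary curves be unramified. Let $K_t$ be the fraction field, $M$ the
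lattice of monomials $x^\ell$, and $\cone{v_1,v_2}$ the cone, with $v_1,v_2$
primitive. Rational subcones are again charts.

Lattice points of the cone are valuations. The function $A$ is linear on the
cone, and $a$ is convex and piecewise linear by \eqref{inv}. We identify rays
with their primitive vectors and order them from left ($v_1$) to right
($v_2$). Along a ramified curve through $t$, the orders of the monomials
define an interior ray. We call it a \emph{leg}.
\end{pt}

\begin{lemma}\label{degree}
Let $V$ be an exceptional curve with valuation $v$ on a normal modification of
$S$. Let $\cone{v,e_t}$ be charts at finitely many points $t\in V$, and put
$n_t=|\det(v,e_t)|$. Let $c_t$ be the linear function equal to $c$ near $v$ on
$\cone{v,e_t}$. Then
$$
-V^2\,c(v)\ge\sum_tc_t(e_t)/n_t .
$$
\end{lemma}

\begin{proof}
Choose $g=I(F)$ computing $c(v)$ in \eqref{inv}. Let $x^{\ell_t}$ be the
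leading monomial of $g$ for rays close to $v$. The effective divisor
$\operatorname{div}g-v(g)V$ has intersection number $-V^2v(g)$ with $V$, and
$t$ contributes $\ell_t(e_t)/n_t$. Near $v$ we have
$\ell_t\ge(m\deg I)c_t$, with equality at $v$. So the same inequality holds
at $e_t$.
\end{proof}

\section{Quotients of the trivial conic bundle.}\label{quot}

\begin{example}
The threefold $X_\chi$ is smooth outside the central fiber. An element
$g\ne1$ has ages $\age g+\{\pm\chi(g)\}$ at the points $0,\infty$ of
$\PP^1\times\{0\}$, where $\{\ \}$ is the fractional part. The usual
computation of discrepancies of a quotient \cite[\S4]{R} gives
\begin{equation}\label{age}
\mld(X_\chi/o)=\min\bigl\{2,\ \age g+\|\chi(g)\|\ :\ g\ne1\bigr\}.
\end{equation}
For $(S,o)$ of type $A_{n-1}$ and faithful $\chi$ this is
\cite[(2.1)]{P}, and $\mld(X_\chi/o)=1+1/n$.
\end{example}

\begin{pt}\label{adm}
Call a Weil divisor $D$ on $S$ \emph{admissible} if $A(v)+\|v(D)\|\ge\eps$ for
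all $v$ centered at $o$. The equation of $D$ on $\CC^2$ is a semi-invariant
with some character $\chi$. Each $g\ne1$ defines a monomial valuation $v_g$
with $A(v_g)=\age g$ and $v_g(D)\equiv\chi(g)\bmod\ZZ$. So for $\eps\le1$ it
suffices to find an admissible divisor.

Since $v(K_S)\equiv-A(v)\bmod\ZZ$ and $A+\|A\|\ge\min\{1,2A\}$, the divisor
$K_S$ is admissible whenever $\mld(S,o)\ge\eps/2$.
\end{pt}

\begin{example}\label{sixseven}
For $\frac16(1,1)$ the maximum of \eqref{age} over $\chi$ is $2/3$. For
$\frac17(1,1)$ it is $5/7$, attained when the generator has $\chi=3/7$. By the
Main Theorem these are the exact maxima of $\mld(X,B/o)$ over the two points,
whose minimal log discrepancies are $1/3$ and $2/7$. Thus the worse base
carries the better conic bundle. For $\frac16(1,1)$ the inequality of
\cite{Ch} only gives the upper bound $7/9$.
\end{example}

\section{Conic bundles over a toric germ.}\label{toric}

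\begin{construction}\label{E}
Take a chart $\cone{v_1,v_2}$ and fixed points $p_1,p_2$ over $v_1,v_2$. Let
$s,z$ be the fractional monomials with $v_1(s)=v_2(z)=1$ and
$v_2(s)=v_1(z)=0$. The same letters denote the corresponding linear functions
on the cone. Put
$$
R=\CC[[s^{1/k},z^{1/k}]],
$$
where $k$ is sufficiently divisible and may be enlarged when needed. This is a
Galois cover of the chart with abelian group $H$, and $p_1,p_2$ become integer
points on it.

Let $E$ be the module of vector fields on $Q$, over the fraction field of $R$,
which have nonnegative order at $p_1$, at $p_2$, and at the marked points over
all other curves. It is reflexive of rank three, hence free, and $H$ acts on
it. It carries the quadratic form
$$
\disc\bigl((g_2y^2+g_1y+g_0)\partial_y\bigr)=g_1^2-4g_0g_2 .
$$
Along a ramified curve with uniformizer $\pi$, the module $E$ has \'etale
locally the basis $\partial_y,\,y\partial_y,\,\pi y^2\partial_y$. Along all
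other curves the form is unimodular. So its determinant is $\varphi^2$ up to a
unit, where $\varphi\in R$ is the reduced equation of the ramified curves.
\end{construction}

Call a coordinate $y=Yx^{-\theta}$ \emph{adapted} if $Y$ is defined over
$K_t$, $\theta\in M_\QQ$, and the points of $y$ over $v_1$, $v_2$ and the
other curves are $p_1$, $p_2$ and the marked points.

\begin{lemma}\label{chord}
Assume that $\cone{v_1,v_2}$ contains a rigid ray and has no leg in its
interior. Then an adapted coordinate exists.

Let $y=Yx^{-\theta}$ be any adapted coordinate, let $c_0\in M_\QQ$ satisfy
$c_0(v_i)\le\nu(p_i)$, and put $L=A-c_0$. Then the coefficients of $F$ in the
coordinate $y$ lie in $x^{mc_0}R$. Moreover $L\ge a$ on the cone, and
$L+\|\theta\|\ge\eps$ at all its lattice points centered at $o$.
\end{lemma}

\begin{proof}
Here $\varphi=1$. Hence $\{\disc=0\}$ is a smooth conic over $R$ with generic
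fiber $Q$, and it has the prescribed points in codimension one. It is
isomorphic to $\PP^1_R$. As $R$ is complete and $H$ is finite, we may assume
that $H$ acts on $\PP^1$ through $PGL_2(\CC)$. The image is cyclic or is the
Klein four-group.

In the second case the inertia group of any ray maps onto a subgroup of order
two, and $H$ exchanges the two directions fixed by this subgroup. Then the
only fixed point over the ray is the point of $\PP^1_R$, and it has
$\|\theta\|=1/2$. This is impossible for a rigid ray. So the image is cyclic,
and a semi-invariant coordinate on $\PP^1_R$ is adapted.

The assertion about the coefficients is checked in codimension one. It gives
$\nu\ge c_0(u)$ at the point of $y$ over any $u$. Now apply Lemma \ref{basic}.
\end{proof}

We call $(L,\theta)$ a \emph{chord}. We may change the sign of $\theta$ and
add an element of $M$ to it. A \emph{piece} $(c',\theta',\Phi)$ on an open
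subcone is given by a coordinate $y=Yx^{-\theta'}$, with $Y$ over $K_t$, in
which
$$
F=x^{mc'}\bigl(\Phi(y)+\text{terms of positive order on the subcone}\bigr)
(y\partial_y)^m ,
$$
where $\Phi$ is a semistable form with constant coefficients. On that subcone
$c=c'$.

\begin{lemma}\label{piece}
In Lemma \ref{chord} let $p_2=p_{v_2}$ and $c_0(v_2)=c(v_2)$. Then, up to the
sign of $\theta$, there is a piece adjacent to $v_2$ with
$$
c'=c_0+\kappa s,\qquad\theta'=\theta+\lambda s,\qquad
\lambda\ge0,\qquad\kappa\ge(1-\mu_\infty)\lambda\ge0,
$$
where $m\mu_\infty$ is the multiplicity of the root $\infty$ of $\Phi$.
\end{lemma}

\begin{proof}
Reduce $x^{-mc_0}F$ modulo $z^{1/k}$. We get a semistable form $\bar F$ over
$\CC((s^{1/k}))$ with integral coefficients. Let $\bar\nu$ be its function on
the corresponding tree. Among the maxima of $\bar\nu$ take the one nearest to
the point of $y$. It is invariant under $H$. After inverting $y$ if necessary,
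it is a disc $\{\ord(y-r)\ge\lambda\}$ with $\lambda\ge0$ and $r$ integral. By
averaging we may assume that $r$ has the same character as $y$.

Put $y'=(y-r)/s^\lambda$ and $\kappa=\max\bar\nu$. In the coordinate $y'$ the
leading part of $\bar F$ is $s^{m\kappa}\Phi(y')$ with $\Phi$ semistable.
Terms involving $z$ have larger order on rays close to $v_2$, so we obtain a
piece. At the point of $y$ we have
$0\le\bar\nu\le\kappa-(1-\mu_\infty)\lambda$ by concavity.
\end{proof}

In the rest of this section $e$ is the right edge of a chart and corresponds
to a nonexceptional curve. Thus $A(e)=1$.

\begin{proposition}\label{key}
Let $u_0$ be a ray inside a piece $(c',\theta',\Phi)$. Assume that there is a
leg in $(u_0,e)$, and let $d$ be the first one. Then there are an integer
$\beta\ge1$ and a ray $u\in(u_0,d\,]$ with $\det(u,e)\le2\beta$, for which one
of the following holds:
\begin{itemize}
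\item[\rm(i)] $c'(e)\ge\beta/2$;
\item[\rm(ii)] $2\theta'\in M$, the form $\Phi$ has two roots
$\pm y_1\in\CC^*$ of multiplicity $m\mu>m/2$, and
$c'(e)\ge(2\mu-1)\|\theta'(e)\|+(1-\mu)\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Construction \ref{E} to $\cone{u_0,e}$. For $p_1$ take the point of the
coordinate $y$ of the piece, and for $p_2$ the marked point. A bar will denote
reduction modulo $s^{1/k}$. Then $\bar E$ is a lattice of vector fields on
$\PP^1_y$ over $\CC((z^{1/k}))$, and $s^{-mc'(u_0)}F$ reduces to
$\bar F=z^{mc'(e)}\Phi$. The function $\bar\nu$ of $\bar F$ has maximum
$c'(e)$, attained at the point $\bar p$ of $y$. The group $H$ acts on all
these objects, and it multiplies $y$ by the character of $x^{-\theta'}$.

Let $H_e$ be the inertia group of $\{z=0\}$. Since $p_2$ is an integer point,
$E$ has an $H_e$-invariant basis. So $\bar E$ has an $H_e$-invariant
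orthogonal basis $\xi_1,\xi_2,\xi_3$. Write $\ord\disc\xi_i=2\alpha_i\in\ZZ$,
with $0\le\alpha_1\le\alpha_2\le\alpha_3$. Then
$\alpha_1+\alpha_2+\alpha_3=\ord\bar\varphi\in\ZZ$. Put
$$
\rho=\alpha_2-\alpha_1,\qquad\delta=\alpha_1+\alpha_3-\alpha_2 .
$$
Thus $\delta$ is an integer, $\delta\ge\alpha_1$ and $\delta+\rho=\alpha_3$.

\emph{Step 1: the number $\beta$.}
Let $\beta$ be the least exponent such that $z^\beta y'\partial_{y'}\in\bar E$
for some $H$-semi-invariant coordinate $y'$. It is a nonnegative integer,
because $y'\partial_{y'}$ and the $\xi_i$ are $H_e$-invariant. Lift this field
to a semi-invariant $\xi\in E$. Then $z^{-\beta}\xi$ is $H$-invariant, and
$$
\disc(z^{-\beta}\xi)=1+\sum C_\ell x^\ell,\qquad
\ell\in M,\quad\ell(u_0)>0,\quad\ell(e)\ge-2\beta .
$$
Let $\cone{u_0,u}$ be the largest subcone on which all the occurring $\ell$
are nonnegative. On its chart the discriminant is a unit, hence a square, so
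the zeros of $\xi$ are rational points of $Q$. By \ref{marks} this subcone has
no interior leg. Therefore $u\le d<e$. Some occurring $\ell$ vanishes at $u$,
whence $\det(u,e)\le-\ell(e)\le2\beta$. In particular $\beta\ge1$.

\emph{Step 2: a resultant.}
For $\xi\in E$ the resultant $\Res(\xi,F)$ does not depend on the coordinate.
We claim that it has order at least $m$ along every ramified curve. There
$\xi=(\pi g_2y^2+g_1y+g_0)\partial_y$ with integral $g_i$, and $\pi^j$ divides
$F_j$ for $j>0$. The resultant is a polynomial in the $g_i$, so we may assume
that $g_1,g_2$ are units. Then one zero of $\xi$ is integral and the other has
order $-1$. The values of $\sum F_jy^{m+j}$ at these zeros have orders at
least $0$ and $-m$. The factor $(\pi g_2)^{2m}$ now gives the claim. Hence
$\Res(\xi,F)\in\varphi^ms^{2mc'(u_0)}R$, and
\begin{equation}\label{res}
\ord\Res(\xi,\bar F)\ge m(\alpha_1+\alpha_2+\alpha_3)
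\qquad\text{for all }\xi\in\bar E .
\end{equation}

Choose a coordinate $y_0$ in which, up to units,
$$
\xi_1=z^{\alpha_1}y_0\partial_{y_0},\qquad
\xi_2=z^{\alpha_2}(y_0^2+1)\partial_{y_0},\qquad
\xi_3=z^{\alpha_3}(y_0^2-1)\partial_{y_0}.
$$
Let $q$ and $q_\pm$ be the points of $y_0$ and $y_0z^{\mp\rho}$. For general
$C\in\CC$ the zeros of $\xi_1+C\xi_2$ have product $1$ and lie in general
directions at $q_+$ and $q_-$. So the resultant of this field with $\bar F$
has order $2m\alpha_2+m\bar\nu(q_+)+m\bar\nu(q_-)$. By \eqref{res},
\begin{equation}\label{two}
\bar\nu(q_+)+\bar\nu(q_-)\ge\delta .
\end{equation}

\emph{Step 3: the action of $H$.}
The fields integral at $q$ are spanned by the $z^{-\alpha_i}\xi_i$. This
lattice equals $\sum_j(z^{-j}\bar E\cap z^j\bar E^\vee)$, where
$j\in\frac12\ZZ$ and $\bar E^\vee$ is dual with respect to $\disc$. Hence $q$
is $H$-invariant. By averaging it is the point of a semi-invariant coordinate,
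so $\beta\le\alpha_3$. If $\rho=0$, then \eqref{two} gives
$c'(e)\ge\alpha_3/2$, and (i) holds.

Let $\rho>0$. The form $z^{-2\alpha_1}\disc$ has rank one on
$\bar E\otimes\CC$, so there is a semi-invariant $\xi\in\bar E$ with
$\ord\disc\xi=2\alpha_1$. The line in the tree joining its zeros passes
through $q_+$ and $q_-$. If $H$ fixes both zeros, then
$\beta\le\alpha_1\le\delta$, and again \eqref{two} gives (i).

Otherwise $H$ exchanges $q_+$ and $q_-$, so $\bar\nu(q_\pm)\ge\delta/2$. Let
$m\mu$ be the number of roots of $\bar F$ in the direction of $q_+$ from $q$.
Concavity gives
\begin{equation}\label{slope}
c'(e)\ge\bar\nu(q)\ge\delta/2+(1-\mu)\rho .
\end{equation}
If $\mu\le1/2$, the right side is at least $\alpha_3/2$, and (i) holds.

Let $\mu>1/2$. The direction of $q_+$ is not invariant, so it does not contain
$\bar p$. Hence $q$ lies on the half-line from $\bar p$ to a root $y_1$ of
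$\Phi$ in this direction. If $q\ne\bar p$, then the direction of $y_1$ at
$\bar p$ is invariant. As $y_1$ is constant, the whole half-line is then
invariant, a contradiction. Thus $q=\bar p$ and the orbit of $y_1$ has two
elements. This means that $2\theta'\in M$ and that the orbit is $\{\pm y_1\}$.

Finally, $\delta/2\ge\|\theta'(e)\|$. This is clear if $\delta\ge1$. If
$\delta=0$, then $\alpha_1=0$, and the $H_e$-invariant field $\xi_1$ reduces
at $\bar p$ to a nonzero multiple of $(y/y_1-y_1/y)\,y\partial_y$. So $H_e$
does not change the sign of $y$, that is, $\theta'(e)\in\ZZ$. The right side
of \eqref{slope} equals $(2\mu-1)\delta/2+(1-\mu)\alpha_3$, and (ii) follows.
\end{proof}

\begin{corollary}\label{tangent}
Let $v$ be rigid, and let $a_v$ be the linear function equal to $a$ just to
the right of $v$. If $d$ is the first leg in $(v,e)$, then
$$
a_v(e)\le1-\beta/2,\qquad\det(u,e)\le2\beta
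$$
for some integer $\beta\ge1$ and some $u\in(v,d\,]$. In particular
$\det(u,e)\le2$ if $a_v(e)>0$.
\end{corollary}

\begin{proof}
Lemmas \ref{chord} and \ref{piece}, applied to a thin cone with edge $v$, give
a piece adjacent to $v$. It has $2\theta'(v)\notin\ZZ$, which excludes (ii).
\end{proof}

\begin{corollary}\label{kink}
If a rigid ray $v$ is a leg, then the linear parts of $a$ to the right and to
the left of $v$ differ by $\kappa\det(v,\cdot)$ with $\kappa\ge1/2$.
\end{corollary}

\begin{proof}
Take a toric resolution on which $v$ is a curve $V$. A ramified curve meets
$V$ at a point $t$ other than the two toric points. A general transversal
curve at $t$ defines a chart $\cone{v,e_t}$, and $c_t(e_t)\ge1/2$ by Corollary
\ref{tangent}. Apply Lemma \ref{degree} to these three points.
\end{proof}

\begin{corollary}\label{box}
Let $(L,\theta)$ be a chord on $\cone{v_1,v_2}$ with $p_2=p_{v_2}$ and
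$L(v_2)=a(v_2)$. Let $d$ be the first leg in $[v_2,e)$, and let $u_0<v_2$.
Then there are an integer $\beta\ge1$ and $u\in(u_0,d\,]$ with
$\det(u,e)\le2\beta$, such that either
\begin{itemize}
\item[\rm(i)] $L(e)\le1-\beta/2$, or
\item[\rm(ii)] $L(e)+|\theta(e)-\eta(e)|+\|\eta(e)\|\le1$ for some
$\eta\in\frac12M$ with $\eta(v_2)=\theta(v_2)$.
\end{itemize}
In both cases $L(e)+\|\theta(e)\|\le1$.
\end{corollary}

\begin{proof}
Move $u_0$ to the right into the piece of Lemma \ref{piece}, and apply
Proposition \ref{key}. Since $s(e)<0$, we have
$1-L(e)=c'(e)+\kappa|s(e)|$. So \ref{key}(i) gives (i). In case
\ref{key}(ii) put $\eta=\theta'$. As $\mu_\infty\le2-2\mu$, we get
$$
1-L(e)\ge(2\mu-1)\bigl(|\theta(e)-\eta(e)|+\|\eta(e)\|\bigr)+(2-2\mu)\beta/2 .
$$
The right side is a convex combination, so (i) or (ii) holds.
\end{proof}

\section{The comparison with quotients.}\label{proof}

We now prove the Main Theorem.

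\begin{pt}\textsc{Case I.} \underline{$\eps>1$.}
Take a $\QQ$-factorial terminalization of $(X,B)$. It has no divisors over
$o$. The minimal model program over $S$ turns it into a Mori fiber space
$X'\to S'$. Since there are still no divisors over $o$, we have $S'=S$ near
$o$, and the fiber is one-dimensional. The crepant boundary on $X'$ is
effective, so $\mld(X'/o)\ge\eps$.

By \cite{MP1}, $(S,o)$ is of type $A_{n-1}$. If $n>1$, the fiber contains a
point of index $r\ge n$ \cite[\S1]{P}, and over this point there is a divisor
of discrepancy $1/r$ \cite{Ka}. So $\eps\le1+1/n$. For $n=1$ the same bound
follows by blowing up a component of the fiber. By \eqref{age} a faithful
character will do.
\end{pt}

From now on $\eps\le1$, and we look for an admissible divisor. By \ref{adm}
we may assume that
$$
\mld(S,o)<\eps/2 .
$$
Only valuations with $A<1$ have to be checked. Take a toroidal modification of
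$S$ whose boundary contains the exceptional curves. The log discrepancy of a
valuation for this toroidal pair is an integer not exceeding $A$. So it is
zero if $A<1$, and the valuation is a lattice point of one of the charts.

\begin{lemma}\label{end}
Let $\cone{u,e}$ be a chart with $e$ nonexceptional and $\det(u,e)\le2$. Let
$\theta_0$ be linear with $\theta_0(e)\in\ZZ$. If $A+\|\theta_0\|\ge\eps$ at
all positive multiples of $u$, then this holds at all interior lattice points.
\end{lemma}

\begin{proof}
For such a point $u'$ we have $2u'=ju+j'e$ with integers $j,j'\ge1$. Hence
$2A(u')+2\|\theta_0(u')\|\ge A(ju)+\|\theta_0(ju)\|+1\ge2\eps$.
\end{proof}

\begin{pt}\label{setup}
Let $G$ be cyclic. Then $S$ itself is a chart, since general semi-invariant
coordinates define unramified curves. Let $v_0,\dots,v_{r+1}=e$ be the rays of
the minimal resolution, so that $v_{j-1}+v_{j+1}=b_jv_j$ with $b_j\ge2$. We
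shall often use the following observation and its mirror image:
\begin{equation}\label{mono}
\begin{array}{l}
\text{if $\ell$ is linear and $\ell(v_{j+1})\ge\max\{0,\ell(v_j)\}$,}\\
\text{then $\ell(v_j)\le\ell(v_{j+1})\le\dots\le\ell(e)$.}
\end{array}
\end{equation}

Let $v=v_i$ minimize $a$ among $v_1,\dots,v_r$, and put $w=v_{i+1}$. Then
$a(v)<\eps/2$, so $v$ is rigid. Let $d$ be the first leg in $(v,e)$. We
distinguish four types of the right side, and in the first three we choose a
ray $v_+$.
\begin{itemize}
\item[(R0)] There is no such leg. Put $v_+=e$.
\item[(R1)] Some ray $u\in[v,d\,]$ has $\det(u,e)\le2$. Put $v_+=d$.
\item[(R2)] (R1) fails and $d\ge w$. Put $v_+=w$.
\item[(R3)] (R1) fails and $d<w$.
\end{itemize}
In types (R2) and (R3) we have $i<r$, so $a(w)\ge a(v)$. The type of the left
side and the ray $v_-$ are defined symmetrically.
\end{pt}

\begin{pt}\textsc{Case II.}
\underline{$G$ is cyclic and neither side has type (R3).}
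We construct chords with the following end data. Over an exceptional ray $u$
we take the point $p_u$ and $L(u)=a(u)$. Over $v_0$ and $e$ we take the marked
point and $L=1$.

If $v$ is not a leg, take a chord $(L,\theta)$ on $\cone{v_-,v_+}$. If $v$ is
a leg, take chords on $\cone{v_-,v}$ and $\cone{v,v_+}$. Since chords lie
above $a$, Corollary \ref{kink} shows that the two functions $L$ differ by
$\kappa\det(v,\cdot)$ with $\kappa\ge1/2$. The two values of $\theta(v)$ agree
up to sign and integers. So we can arrange that the two functions $\theta$
differ by $\lambda\det(v,\cdot)$ with $|\lambda|\le1/2$.

In either case, extend linearly to the whole cone. By Corollary \ref{box} we
obtain piecewise linear functions such that
\begin{equation}\label{conv}
L\pm\theta\text{ are convex},\qquad
L+\|\theta\|\le1\text{ at $v_0$ and at $e$}.
\end{equation}
In particular $L\le A$. Also $L+\|\theta\|\ge\eps$ at the lattice points of
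$\cone{v_-,v_+}$ centered at $o$.

Suppose that the right side has type (R2). We examine the lattice points
beyond $w$. Let $\ell$ be the linear function equal to $a$ at $v$ and $w$.
By convexity $a\ge a_w\ge\ell$ beyond $w$. By \eqref{mono}, $\ell\ge a(w)$ at
all nonzero lattice points of $\cone{w,e}$.

\smallskip
\textsc{Subcase (i).} \underline{$a(w)<\eps/2$.}
Then $w$ is rigid and $a_w(e)>0$. If $d>w$, Corollary \ref{tangent} would give
(R1). So $w$ is a leg. By Corollary \ref{kink} and Lemma \ref{basic}, at the
lattice points beyond $w$ we have $A\ge a\ge a(w)+1/2\ge\eps$.

\smallskip
\textsc{Subcase (ii).} \underline{$a(w)\ge\eps/2$.}
Then $A(v_j)\ge\eps/2$ for $j>i$. Let $(L_+,\theta_+)$ be the linear part of
$(L,\theta)$ on $\cone{v,w}$, so that $L_+(w)=a(w)$. If $L_+(v)\ge L_+(w)$,
then \eqref{mono} gives $A(v_j)\ge L_+(v_j)\ge\eps/2$ for $j\le i$ as well.
This contradicts $\mld(S,o)<\eps/2$. Hence $L_+$ is nondecreasing along
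$v_i,\dots,v_{r+1}$, and $L_+(e)>0$. So \ref{box}(i) would give $\beta=1$ and
type (R1). Therefore \ref{box}(ii) holds.

Put $L'=L_++|\theta_+-\eta|$, and replace $(L,\theta)$ beyond $w$ by
$(L',\eta)$. This preserves \eqref{conv}. We claim that $L'+\|\eta\|\ge\eps$
at all nonzero lattice points of $\cone{w,e}$.

Since $L_+(v_j)\ge\eps/2$ for $j>i$, the claim is clear at points where
$\eta\notin\ZZ$, and at points other than the $v_j$. It remains to show that
$L'(v_j)\ge\eps$ whenever $j\ge i$ and $\eta(v_j)\in\ZZ$. For $j=i,i+1$ this
follows from $L_++\|\theta_+\|\ge\eps$. Let $j\ge i+2$. If $b_{j-1}\ge3$, then
$L_+(v_j)\ge2L_+(v_{j-1})\ge\eps$. If $b_{j-1}=2$, then
$\eta(v_{j-2})\in\ZZ$. The function $|\theta_+-\eta|$ is proportional to
$|\det(w,\cdot)|$, which takes the values $1,0,1$ at $v_i,v_{i+1},v_{i+2}$ and
then increases. So $L'(v_j)\ge L'(v_{j-2})\ge\eps$ by induction.

\smallskip
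Treat the left side in the same way. Let $\theta_0$ be the linear function
whose values at $v_0$ and $e$ are the integers nearest to those of $\theta$.
Then $\theta_0(u)=u(D)$ for a toric Weil divisor $D$. By \eqref{conv} the
convex functions $L\pm(\theta-\theta_0)$ do not exceed $A$ on the two edges,
hence on the whole cone. Thus
$$
A+\|\theta_0\|\ge L+\|\theta\| .
$$
So $A+\|\theta_0\|\ge\eps$ on $\cone{v_-,v_+}$ and on any side of type (R2).
On a side of type (R1) the remaining points are covered by Lemma \ref{end}.
Hence $D$ is admissible.
\end{pt}

\begin{pt}\label{rest}\textsc{Case III.}
\underline{$G$ is cyclic and one side has type (R3).}
We may assume that it is the right side. A ramified curve then passes through
the node $\cone{v,w}$ of the minimal resolution. We show that (a)--(d) all
fail. For (b) this is trivial, and for (d) it follows from \ref{marks}. Put
$$
P=\det(v,e),\quad P'=\det(w,e),\quad N=\det(v_0,v),\quad N'=\det(v_0,w).
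$$
Then $P>P'\ge1$, $N'>N\ge1$, and
$$
n:=|G|=PN'-P'N,\qquad nv=Pv_0+Ne,\qquad e=Pw-P'v .
$$

The ray $u$ of Corollary \ref{tangent} is interior to $\cone{v,w}$, so
$2\beta\ge P+P'\ge3$. Hence $a_v(e)\le\min\{0,\,1-(P+P')/4\}$, while
$a_v(v_0)\le1$. Evaluating at $v$ we get
\begin{equation}\label{est}
a(v)\le\frac Pn,\qquad
0<a(v)\le\frac{P+N}n-\frac{N(P+P')}{4n}\le\frac34A(v).
\end{equation}
Next, $Pa_v(w)=a_v(e)+P'a(v)$. If $P\le3$, this gives
$a_v(w)\le\frac23a(v)$. If $P\ge4$, then $a_v(e)\le-P'/4$, and so
$a_v(w)\le\frac{P'}P\bigl(a(v)-\frac14\bigr)\le\frac23a(v)$ because
$a(v)<1/2$. Hence $a_v(v_{i-1})\ge\frac43a(v)$. By \eqref{mono} and
\eqref{est},
$$
A(v_j)\ge\tfrac43a(v)\qquad\text{for all }j\le i .
$$
If $a(w)<\eps/2$, the same argument applies to $w$ with left and right
interchanged, and gives $A(v_j)\ge\frac43a(w)$ for $j>i$. If $a(w)\ge\eps/2$,
then $A(v_j)\ge\eps/2$ for $j>i$, as in Case II. Since $\mld(S,o)<\eps/2$, in
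both cases
$$
a(v)<3\eps/8 .
$$
Together with $a(v)\ge(3\eps-1)/4$ this gives $\eps<2/3$.

It remains to bound $n$. Recall that $a\ge\eps^2/2$ at $v$ and $w$. If
$a(w)\ge\eps/2$, then $1\ge a(e)\ge Pa(w)-P'a(v)>P\eps/8$. So
$n\le P/a(v)<16/\eps^3$.

Let $a(w)<\eps/2$, and suppose that $n\ge16/\eps^4$. By \eqref{est} and its
mirror image,
$$
P,N'\ge n\eps^2/2>18,\qquad N(P-3)<4P,\qquad P'(N'-3)<4N'.
$$
So $N,P'\le4$, and $n\ge n^2\eps^4/4-16\ge4n-16$. This is impossible for
$n>81$. Thus $n<16/\eps^4$.
\end{pt}

\begin{pt}\label{fork}\textsc{Case IV.} \underline{$G$ is not cyclic.}
The minimal resolution is a star with three arms \cite{Br}. Extract only its
central curve $V$, with valuation $v$, and put $\gamma=-V^2$. At every point
$t\in V$ choose a chart $\cone{v,e_t}$, where $e_t$ corresponds to a
nonexceptional curve $\Gamma_t$. Put $n_t=\det(v,e_t)$. Then $n_t>1$ at
exactly three points. Write $\sum'$ for the sum over these three. Adjunction
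gives
\begin{equation}\label{adj}
\gamma A(v)={\sum}'1/n_{t'}-1\le1/n_t\qquad\text{for every }t\in V .
\end{equation}

First we check that $A(v)=\mld(S,o)$. On an arm the neighbor of $v$ is
$(n_t'v+e_t)/n_t$ with $0<n_t'<n_t$. The central curve has self-intersection
at most $-2$ on the minimal resolution. So for each arm
$$
\gamma\ge{\sum}'\frac{n_{t'}-n_{t'}'}{n_{t'}}-1
\ge\gamma A(v)+\frac{n_t-n_t'-1}{n_t}\ge(n_t-n_t')\gamma A(v).
$$
Thus $(n_t-n_t')A(v)\le1$, which says that $A$ does not decrease from $v$ to
its neighbor. Now use \eqref{mono}. It follows that $A(v)<\eps/2$ and that $v$
is rigid.

In Lemma \ref{degree} all the numbers $c_t(e_t)$ are nonnegative, by concavity
of $c$. Since $c(v)<A(v)$, that lemma and \eqref{adj} give $c_t(e_t)<1$. By
Corollary \ref{tangent} every chart has type (R0) or (R1). Let $v_t$ be $e_t$
or the first leg, respectively.

\smallskip
\emph{A family of chords.}
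The point $p_v$ lies on an edge joining two integer points and is not its
midpoint. So both ends are fixed. By Tsen's theorem and Hensel's lemma there
is a coordinate $Y$ over $K_v$ for which this edge consists of the points
$p(\tau)$ of $Y\pi^{-\tau}$, $0\le\tau\le1$, and $p_v=p(\tau_0)$ with
$0<\tau_0<1/2$.

On each cone $\cone{v,v_t}$ take an adapted coordinate $Y_tx^{-\theta_t}$, with
end data as in Case II. We may assume that $\theta_t(v)=\tau_0$. Then $Y_t$
and $Y$ parametrize the edge in the same way. So
$Y_t=(g_1Y+g_2)/(g_3Y+1)$ with $v(g_1)=0$, $v(g_2)\ge1$ and $v(g_3)\ge0$.
Multiplying $Y_t$ by a monomial, and changing $\theta_t$ accordingly, we
arrange that $g_1|_V$ is a unit at $t$.

Then $\theta_t(e_t)=0$ for almost all $t$. Indeed, the smooth model at $p(0)$
extends to a neighborhood of an open subset of $V$, where it gives the marked
points and where the reduction of $Y$ is a fiber coordinate. At such $t$ the
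function $Y_tz^{-\theta_t(e_t)}$ is a fiber coordinate of the same model.

Let $s_t$ be linear with $s_t(v)=1$ and $s_t(v_t)=0$. For rational
$\tau\in(0,1/2)$ put $\theta_t^\tau=\theta_t+(\tau-\tau_0)s_t$. The coordinate
$Y_tx^{-\theta_t^\tau}$ is adapted to $p(\tau)$ and to the same point over
$v_t$ as before. It gives a chord $(A-c_t^\tau,\theta_t^\tau)$ with
$c_t^\tau(v)=\nu(p(\tau))$ and the same value at $v_t$. We have
\begin{equation}\label{round}
c_t^\tau(e_t)\ge\|\theta_t^\tau(e_t)\| .
\end{equation}
For type (R0) both sides vanish, and for type (R1) this is Corollary
\ref{box}.

\smallskip
\emph{The choice of $\tau$.}
Let $F_j$ be the coefficients of $F$ in the coordinate $Y$. Call $j$
\emph{dominant} if $v(F_j)+j\tau=m\nu(p(\tau))$. For dominant $j$, the $j$-th
coefficient in the coordinate $Y_t$ has the same leading monomial $x^{\ell_t}$
at $t$ as $F_j$. By Lemma \ref{chord},
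$\ell_t(e_t)+j\theta_t^\tau(e_t)\ge mc_t^\tau(e_t)$. As in the proof of Lemma
\ref{degree}, $\sum_t\ell_t(e_t)/n_t=\gamma v(F_j)$. Summing over $t\in V$ we
obtain
\begin{equation}\label{euler}
\gamma\nu(p(\tau))+\frac jm\,\Delta(\tau)\ge\sum_t\frac{c_t^\tau(e_t)}{n_t},
\qquad\text{where }
\Delta(\tau)=\sum_t\frac{\theta_t^\tau(e_t)}{n_t}-\gamma\tau .
\end{equation}

Since $s_t(e_t)\le0$, the function $\Delta$ is affine and strictly decreasing.
Let $\tau_1$ be its zero. The concave function $\nu(p(\tau))$ is maximal at
$\tau_0$. So for $\tau\in(0,1/2)$ between $\tau_0$ and $\tau_1$ there is a
dominant $j$ with $j\Delta(\tau)\le0$, and then $\nu(p(\tau))\ge0$. If
$\tau_1\notin(0,1/2)$, continuity gives $\nu\ge0$ at $p(0)$ or at $p(1/2)$.
Lemma \ref{basic} with $k=2$ then yields $A(v)\ge\eps/2$, a contradiction.

So we may take $\tau=\tau_1$. Let $k_t$ be the integer nearest to
$\theta_t^\tau(e_t)$. Put $D=\sum k_t\Gamma_t$ and $\theta_0(u)=u(D)$. This
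function is linear on each chart, with $\theta_0(e_t)=k_t$ and
$\gamma\theta_0(v)=\sum k_t/n_t$. By \eqref{round} and \eqref{euler} the
inequality $|\theta_0-\theta_t^\tau|\le c_t^\tau$ holds at $e_t$ and at $v$,
hence on $\cone{v,e_t}$. Therefore
$$
A+\|\theta_0\|\ge A-c_t^\tau+\|\theta_t^\tau\|\ge\eps
$$
at the lattice points of $\cone{v,v_t}$ centered at $o$. Lemma \ref{end} covers
the others. So $D$ is admissible, and the Main Theorem is proved.\qed
\end{pt}

The Corollary in the Introduction follows from \eqref{age}, because there are
only finitely many cyclic quotient singularities of order less than
$16/\eps^4$.

\section{An example in arbitrary dimension.}\label{higher}

The divisor $K_S$ of \ref{adm} can be used over a base of any dimension. It
settles the case $\eps=1$ there.

\begin{proposition}
Let $Z$ be a normal variety with $K_Z$ $\QQ$-Cartier. There is a contraction
$X\to Z$ of relative dimension one, with $X$ canonical and $-K_X$ relatively
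ample, if and only if $Z$ is $\frac12$-log canonical.
\end{proposition}

\begin{proof}
Necessity is the theorem of \cite{HJL}. Conversely, put
$$
X=\operatorname{Proj}_Z\bigoplus_{k\ge0}\ \bigoplus_{j=0}^k\OO_Z(jK_Z).
$$
Locally $X=(Z'\times\PP^1_y)/\ZZ_r$, where $Z'$ is the canonical cover and the
group acts on $y$ as on a generator of $\omega_{Z'}$. The action is free in
codimension one, so $-K_X$ is relatively ample.

Let $w$ be the valuation of an exceptional divisor over $X$, and let $v$ be
its restriction to $Z$. The log discrepancy of $w$ for the pair
$(Z'\times\PP^1,\,Z'\times\{0,\infty\})$ is at least $A_Z(v)$. Hence
$A_X(w)\ge A_Z(v)+|w(y)|$. Since $w(y)\equiv\pm A_Z(v)\bmod\ZZ$ and
$A_Z(v)\ge1/2$, we get $A_X(w)\ge A_Z(v)+\|A_Z(v)\|\ge1$.
\end{proof}

\end{document}
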